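\documentclass[a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=28pt,label={\rm(\alph*)}}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\uLG}{\mathbb{LG}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
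\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title[Hermitian $K$-theory of Lagrangian Grassmann bundles]{Hermitian $K$-theory of Lagrangian Grassmann bundles via odd exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hermitian $K$-theory of the Lagrangian Grassmann bundle of an arbitrary symplectic bundle $V$ over an arbitrary scheme or algebraic stack. The bundle need not have a flag, the base need not be regular, and $2$ need not be invertible. The answer is a direct sum of explicit copies of the $K$-theory of the base and at most one further summand, a Koszul complex on the odd exterior powers of $V$. This summand breaks into copies of the Hermitian $K$-theory of the base, as in the theorem of Huang and Xie, exactly when those exterior powers are Witt trivial. The proof rests on a base change theorem for all isotropic flag bundles.
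\end{abstract}
\maketitle

\section{Introduction}

By Quillen's projective bundle theorem \cite{Qui}, the $K$-theory of $\PP(E)$ is a direct sum of copies of the $K$-theory of the base, whatever the vector bundle $E$. Hermitian $K$-theory is more sensitive. When $E$ has even rank, its Euler class appears as a connecting homomorphism and can prevent such a decomposition; see Walter \cite{Wal} and, for spectra, \cite{KSW,Roh,CHN}. The decompositions for Grassmannians in \cite{BC,HX1} assume a complete flag. For Lagrangian Grassmannians, Huang and Xie \cite[Theorem 1.1]{HX} proved the following. If $S$ is a regular scheme over $\ZZ[\frac12]$ and the symplectic bundle $V$ has a complete flag, then the Hermitian $K$-theory of $\LG(V)$ is a direct sum of copies of $K(S)$ and of shifted copies of $\GW(S)$.

In this paper we remove all three hypotheses. Without a flag the decomposition is false, and we find the formula that replaces it.

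Let $S$ be a scheme or an algebraic stack, and let $V$ be a vector bundle of rank $2n\ge2$ on $S$ with a non-degenerate alternating form. Let $q:X=\LG(V)\to S$ be the Lagrangian Grassmann bundle, $U$ its tautological bundle, and $\Delta=\det U$. Put $r=\lceil n/2\rceil$. The odd exterior powers of $V$ are skew-symmetric, so they define classes
\[
\theta_i=[\Lambda^{2i-1}V]\in\GW^{[2]}_0(S),\qquad 1\le i\le r .
\]
Let $\eta\in\GW^{[-1]}_{-1}(S)$ be the Bott element, and let $N$ be a line bundle on $S$. Multiplication by the classes $\eta\theta_i$ gives an $r$-cube of spectra whose vertex at $I\subset\{1,\dots,r\}$ is $\Sigma^{-|I|}\GW^{[m-|I|]}(S,N)$. We denote its total cofiber by
\[
\GW^{[m]}(S,N)/\theta .
\]
This Koszul spectrum is built from the $2^r$ pieces $\GW^{[m-|I|]}(S,N)$; see \S\ref{sec:maps}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every $m\in\ZZ$ there are equivalences of spectra, natural in $(S,V,N)$, as follows.
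\begin{enumerate}
\item For every $n$,
\[
K(S)^{\oplus(2^{n-1}-2^{r-1})}\oplus\GW^{[m]}(S,N)/\theta\xrightarrow{\ \simeq\ }\GW^{[m]}(X,N).
\]
\item If $n$ is even,
\[
K(S)^{\oplus(2^{n-1}-2^{r-1})}\oplus\GW^{[m-n]}(S,N)/\theta\xrightarrow{\ \simeq\ }\GW^{[m]}(X,N\otimes\Delta).
\]
\item If $n$ is odd,
\[
K(S)^{\oplus 2^{n-1}}\xrightarrow{\ \simeq\ }\GW^{[m]}(X,N\otimes\Delta).
\]
\end{enumerate}
\end{theorem}

The copies of $K(S)$ are indexed by Young diagrams. Write $\lambda'$ for the transpose of a partition $\lambda$, and $\mathbb S_\lambda$ for the Schur functor. The \emph{principal hook} of $\lambda$ is the union of its first row and first column. Set
\begin{align*}
\mathfrak P^0&=\{\lambda\mid\text{the principal hook of $\lambda$ has at most $n$ boxes}\},& E_\lambda&=\mathbb S_\lambda U,\\
\mathfrak P^1&=\{(k,\lambda)\mid 0\le k\le n,\ \text{$\lambda$ has at most $k$ rows and $n-k$ columns}\},& E_{k,\lambda}&=\Lambda^kU\otimes\mathbb S_\lambda U.
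\end{align*}
Both sets have $2^n$ elements. They carry the involutions $\lambda\mapsto\lambda'$ and $(k,\lambda)\mapsto(n-k,\lambda')$. Choose a set $\mathfrak E^\epsilon\subset\mathfrak P^\epsilon$ of representatives of the free orbits. For the twist $N\otimes\Delta^\epsilon$, the copies of $K(S)$ in Theorem \ref{thm:intro} are embedded by the hyperbolic maps $x\mapsto H(E_p\otimes q^*x)$, for $p\in\mathfrak E^\epsilon$.

Next we determine when the Koszul spectrum splits. Let $\LL$ denote $\LL$-theory, whose homotopy groups are the Witt groups. Let $\KR$ denote real $K$-theory, the genuine $C_2$-spectrum that combines $K$, $\GW$ and $\LL$. Call $V$ \emph{stably metabolic} if $V\perp V'\cong V''$ for symplectic bundles $V'$, $V''$ that have Lagrangian subbundles.

\begin{theorem}\label{thm:split}
The following conditions are equivalent.
\begin{enumerate}
\item The images of $\theta_1,\dots,\theta_r$ in $\LL_{-2}(S)$ vanish.
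\item The map $q^*:\LL_*(S)\to\LL_*(X)$ is injective.
\item The $\KR(S)$-module $\KR(X)$ is a direct sum of copies of $C_{2+}\otimes\KR(S)$ and of shifts of $\KR(S)$.
\end{enumerate}
They imply that $\GW^{[m]}(S,N)/\theta\simeq\bigoplus_I\GW^{[m-|I|]}(S,N)$. They hold if $V$ is stably metabolic. If $S$ is a $\ZZ[\frac12]$-scheme with an ample family of line bundles, they hold only in that case.
\end{theorem}

Without a flag there are no Schubert varieties over $S$. We compute instead over the classifying stack $B=B\Sp_{2n}$, where highest weight theory applies, and transport the answer to $S$ by the following theorem.

\begin{theorem}\label{thm:bc}
Let $P\subset\Sp_{2n}$ be any standard parabolic subgroup over $\ZZ$, and let $M$ be a line bundle on $BP$. For every map $S\to B$ and every line bundle $N$ on $S$, the product map
\[
\KR(S,N)\otimes_{\KR(B)}\KR(BP,M)\longrightarrow\KR(S\times_BBP,\ N\otimes M)
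\]
is an equivalence.
\end{theorem}

The main step is to adjoin a generic plane bundle $W$, that is, to pass to $S\times B\SL_2$. A blow-up then relates the Grassmannian of isotropic planes in $V$ to a quadric in $\PP(W\otimes V)$. The bundle $W$ can be removed afterwards, because an Euler class turns out to be a monic polynomial in $[W]$.

The closest earlier work is \cite{HX}, which builds on Martirosian's computation of the Witt groups \cite{Mar}. Both use a two-step blow-up along a flag, unrelated to the blow-up used here. Over algebraically closed fields of characteristic not two, the Witt rings were determined by Hemmert \cite{Hem}. The use of self-dual highest weights is taken from Zibrowius \cite{Zib} and from Hornbostel, Rohrbach and Zibrowius \cite{HRZ}, who treat representations of $\Sp_{2n}$ over such characteristics. Theorem \ref{thm:bc} is a Hermitian analogue of Panin's theorem on twisted flag varieties \cite{Pan}. For bundles without a flag, Xie \cite{Xie} has an exact sequence for the Witt groups of quadrics, which include $\LG(V)$ for $n\le2$, and \cite{HMW} has a Leray--Hirsch theorem in Witt-sheaf cohomology for certain Grassmann bundles. The set $\mathfrak P^1$ also labels the exceptional collection studied by Fonarev \cite{Fon}.

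\subsection{Some consequences}

\subsubsection{Bundles with a flag} A complete flag contains a Lagrangian. So Theorems \ref{thm:intro} and \ref{thm:split} give a decomposition of the type found in \cite{HX} over every base. Our generators differ from those of \cite{HX}, and we do not compare the two.

\subsubsection{Failure of the decomposition} Let $S=\mathrm{HP}^1$ be the quaternionic projective line over a field of characteristic not two. It is a smooth affine variety, and its tautological symplectic plane has non-zero Witt class \cite{PW}. Let $V$ be the sum of this plane and $n-1$ hyperbolic planes. By Theorem \ref{thm:split}, no decomposition as in (c) exists, for any $n$.

\subsubsection{Twisted forms} Since $S$ may be a stack, Theorem \ref{thm:intro} includes the equivariant case. Applied to a gerbe, it also covers the Lagrangian Grassmannians of Azumaya algebras with symplectic involution (Corollary \ref{cor:twisted}).

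\subsection*{Convention}
The invariants $K$, $\GW$, $\LL$ and $\KR$ of a stack are those of its perfect complexes, with the symmetric Poincar\'e structure of \cite{I,II}; here $K$ is connective. Appendix \ref{app:dual} lists the properties we use. For $\ZZ[\frac12]$-schemes with an ample family, $\GW^{[m]}$ is Schlichting's spectrum \cite{Sch} used in \cite{HX}; see \cite[Appendix B]{II}. When $2$ is not invertible there are also the genuine Poincar\'e structures, and we make no claim about them. We write $\PP(E)$ for the bundle of lines in $E$, and omit pullbacks from the notation.

\section{Geometry of isotropic flag bundles}

\subsection{Flag stacks}
A symplectic bundle of rank $2n$ on $S$ is a map $S\to B$. For a standard parabolic subgroup $P$, the map $BP\to B$ is a bundle of isotropic flags in the universal bundle $V$. We call the stacks $BP$, including $B$, \emph{flag stacks}. We write $\uLG$ for the universal Lagrangian Grassmannian, so that $X=S\times_B\uLG$.

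Let $Y$ be a flag stack and $U_Y$ the largest member of its flag. Put $V_Y=U_Y^\perp/U_Y$. The bundle $\IG(k,V_Y)$ of isotropic $k$-planes is again a flag stack, and every flag stack arises from $B$ by iterating this construction. Let $U_k\subset V_Y$ be the tautological bundle of rank $k$. Line bundles on $BP$ are characters of $P$, so $\Pic\,\IG(k,V_Y)$ is generated by $\Pic\,Y$ and $\det U_k$. With $Y_j=\IG(j,V_Y)$ we have
\begin{equation}\label{eq:flags}
\PP(U_k)=\IG(k-1,V_{Y_1}),\qquad \Gr(2,U_k)=\IG(k-2,V_{Y_2}).
\end{equation}

\begin{lemma}\label{lem:lag}
Let $U$ be a Lagrangian subbundle of a symplectic bundle $V$. The image $F_i$ of $\Lambda^iU\otimes\Lambda^{i-1}V$ is a Lagrangian subbundle of $\Lambda^{2i-1}V$, and
\[
[F_i]=\sum_{a\ge i}[\Lambda^aU]\,[\Lambda^{2i-1-a}U^\vee]\quad\text{in }K_0 .
\]
\end{lemma}
\begin{proof}
The images $G^a$ of $\Lambda^aU\otimes\Lambda^{j-a}V$ filter $\Lambda^jV$ with quotients $\Lambda^aU\otimes\Lambda^{j-a}U^\vee$. A local splitting $V=U\oplus U^\vee$ shows that $(G^a)^\perp=G^{j-a+1}$. Take $j=2i-1$ and $a=i$.
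\end{proof}

\subsection{Two blow-ups}
For a stack $Y$ put $Y^+=Y\times B\SL_2$, and let $W$ be the standard plane bundle on $B\SL_2$. If $(V',\omega)$ is symplectic of rank $2a$ on $Y$, then $W\otimes V'$ carries the $\SL_2$-invariant quadratic form $w_1\otimes v+w_2\otimes v'\mapsto\omega(v,v')$. This form is locally hyperbolic in every characteristic. It defines a smooth quadric bundle $Q(V')\subset\PP(W\otimes V')$ over $Y^+$, of relative dimension $4a-2$.

\begin{lemma}\label{lem:blowups}
\begin{enumerate}
\item Let $E$ be a vector bundle of rank at least $2$ on $Y$. The blow-up of $\PP(W\otimes E)$ along $\PP(W)\times\PP(E)$ is the bundle $\PP(W\otimes U_2)$ over $\Gr(2,E)^+$.
\item Let $a\ge2$. Then $\PP(W)\times\PP(V')$ has codimension $2a-2$ in $Q(V')$, and the blow-up along it is the bundle $\PP(W\otimes U_2)$ over $\IG(2,V')^+$.
\end{enumerate}
In both cases the exceptional divisor has class $\SO(2)\otimes\det U_2$.
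\end{lemma}
\begin{proof}
The inclusion of $U_2$ defines the maps, and we may check the claims on charts. Write a point as $w_1\otimes v+w_2\otimes(cv+u)$, where the first coordinates of $v$ and $u$ are $1$ and $0$. The Segre locus is $\{u=0\}$. A plane containing $v$ is the same as a line in the space of the $u$, and the plane contains $cv+u$ exactly when the line contains $u$. This is the blow-up of $\{u=0\}$.

In (b), the quadric is given by the linear equation $\omega(v,u)=0$, which defines a subbundle of rank $2a-2$. The plane is isotropic exactly when the line lies in this subbundle. In both cases the exceptional divisor is the zero locus of the determinant $v\wedge u$, a section of $\SO(2)\otimes\det U_2$.
\end{proof}

\subsection{Spinor bundles}
The group $\SL_2\times\Sp_{2a}$ is simply connected, so its map to $\mathrm{SO}_{4a}$ lifts to $\mathrm{Spin}_{4a}$ over $\ZZ$ \cite[Exercise 6.5.2]{Con}. We obtain half-spinor bundles $S^\pm$ on $Y^+$. On $Q=Q(V')$, let $\mathcal S^\pm\subset S^\pm$ be the image of the Clifford multiplication $S^\mp(-1)\to S^\pm$. It is a subbundle of half rank. As $4a$ is divisible by $4$, each $S^\pm$ is self-dual, and Clifford multiplication is self-adjoint up to sign. Since an isotropic vector has square zero, $\mathcal S^\pm$ is Lagrangian. Thus we have exact sequences
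\begin{equation}\label{eq:spinor}
0\to\mathcal S^\pm\to S^\pm\to(\mathcal S^\pm)^\vee\to0 .
\end{equation}

Put $h=2a-1$. On each geometric fiber of $Q$, the sequence
\begin{equation}\label{eq:kapranov}
\SO(1-h),\dots,\SO(-1),\ \mathcal S^-,\ \mathcal S^+,\ \SO,\dots,\SO(h)
\end{equation}
is a full exceptional collection. This is Kapranov's theorem \cite{Kap}; for arbitrary characteristic see \cite[Theorem 2.2.1]{ABB}, and \cite[\S5]{CO} for the spinor bundles. Exceptionality and fullness can be checked on the fibers of a smooth projective morphism. So \eqref{eq:kapranov} gives a semiorthogonal decomposition of $\Perf(Q)$ into copies of $\Perf(Y^+)$.

\section{\texorpdfstring{$K$}{K}-theory of Lagrangian Grassmann bundles}

\subsection{Base change}
\begin{proposition}\label{prop:K}
Let $Y$ be a flag stack. Then $K(Y)$ is a retract of a finite free $K(B)$-module. For every $S\to B$, the maps
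\[
\Perf(S)\otimes_{\Perf(B)}\Perf(Y)\to\Perf(S\times_BY),\qquad K(S)\otimes_{K(B)}K(Y)\to K(S\times_BY)
\]
are equivalences.
\end{proposition}
\begin{proof}
Let $Y'$ be the stack of complete isotropic flags. It is a tower of projective bundles over $B$. The semiorthogonal decomposition of a projective bundle holds over any algebraic stack \cite[\S6]{BS}. So the same line bundles form a full relative exceptional collection on $Y'\to B$ and on $S\times_BY'\to S$. This proves the proposition for $Y'$.

The projection $f:Y'\to Y$ is a tower of projective bundles too, so $f_*f^*\simeq\mathrm{id}$. Both functors are $\Perf(B)$-linear and commute with base change. Hence $K(Y)$ and the two maps for $Y$ are retracts of their counterparts for $Y'$.
\end{proof}

\subsection{A basis adapted to the duality}
Let $t_1,\dots,t_n$ be the weights of $U$, and let $\ell_k=[\Lambda^kV]$. Characters identify
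\[
K_0(\uLG)=\ZZ[t_1^{\pm1},\dots,t_n^{\pm1}]^{S_n},\qquad K_0(B)=\ZZ[\ell_1,\dots,\ell_n],
\]
the second ring being the invariants of the full Weyl group. By Proposition \ref{prop:K} and Galois theory, $K_0(\uLG)$ is projective of rank $2^n$ over $K_0(B)$. For $I\subset\{1,\dots,r\}$ put $f_I=\prod_{i\in I}[F_i]$.

\begin{proposition}\label{prop:basis}
For $\epsilon\in\{0,1\}$, the following classes form a basis of $K_0(\uLG)$ over $K_0(B)$:
\begin{itemize}
\item $[E_p]$ and $[E_p^\vee\otimes\Delta^\epsilon]$ for $p\in\mathfrak E^\epsilon$;
\item all $f_I$ if $\epsilon=0$, and all $[\Lambda^{n/2}U]f_I$ if $\epsilon=1$ and $n$ is even.
\end{itemize}
\end{proposition}

We use the standard notation $e_k,h_k,m_\lambda,s_\lambda$ for symmetric functions \cite[Chapter I]{Mac}. Let $\gamma$ be a hook and $g$ a symmetric function. The coefficient of $s_\mu$ in $s_\gamma g$ is $\langle s_{\mu/\gamma},g\rangle$. This gives the following rule.
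\begin{itemize}
\item[$(*)$] The coefficient vanishes unless $\mu\supset\gamma$. If $\gamma$ is the principal hook of $\mu$, it equals the coefficient of $s_{\bar\mu}$ in $g$, where $\bar\mu$ is the partition left after removing $\gamma$.
\end{itemize}

Let $\gamma_i=(i,1^{i-1})$. For a finite set $I$ of positive integers, let $\lambda(I)$ be the partition whose diagonal hooks are the $\gamma_i$ with $i\in I$. These are exactly the self-conjugate partitions. The fixed points of $\mathfrak P^0$ are the $\lambda(I)$ with $I\subset\{1,\dots,r\}$. Those of $\mathfrak P^1$ are the pairs $(n/2,\lambda(I))$ for the same $I$ if $n$ is even, and there are none if $n$ is odd. Write $J>I$ if the largest element of the symmetric difference lies in $J$. Applying $(*)$ to the largest element of $I$, and inducting on $|I|$, we get
\begin{equation}\label{eq:triangular}
\prod_{i\in I}s_{\gamma_i}\in s_{\lambda(I)}+\sum_{J>I}\ZZ\,s_{\lambda(J)}+\sum_{\mu\ne\mu'}\ZZ\,s_\mu .
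\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
There are $2^n$ classes in the list, so it suffices to show that they generate.

\emph{Step I: $\epsilon=0$.} Filter the Laurent polynomials by giving $t^a$ degree $\sum_j|a_j|$. The associated graded ring is $\ZZ[t_j,t_j']/(t_jt_j')$, where $t'_j$ is the symbol of $t_j^{-1}$. Monomials are permuted by $S_n$, so $\mathrm{gr}\,K_0(\uLG)$ is its ring of invariants. This ring is spanned by the orbit sums, which are the non-zero products $m_\alpha(t)m_\beta(t')$. Let $A$ be its quotient by the symbols of $\ell_1,\dots,\ell_n$. By the graded Nakayama lemma and induction on the filtration, it suffices to show that the symbols of our classes span $A$.

The symbol of $\ell_k$ is the coefficient of $x^k$ in $\prod_j(1+t_jx)(1+t'_jx)$, a polynomial of degree $n$ in the graded ring. So this product is $1$ in $A[x]$. Writing $s_\lambda$ for $s_\lambda(t)$, we obtain in $A$
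\begin{equation}\label{eq:transpose}
e_k(t')=(-1)^kh_k,\qquad s_\lambda(t')=(-1)^{|\lambda|}s_{\lambda'} .
\end{equation}
In particular the $s_\lambda$ span $A$.

If $a+b>n$, then $e_a(t)e_b(t')=0$, so $e_ah_b=0$ in $A$. Pieri's rule gives
\begin{equation}\label{eq:hook}
s_{(b+1,1^{a-1})}=\sum_{j\ge0}(-1)^je_{a+j}h_{b-j}.
\end{equation}
Thus $s_\gamma=0$ in $A$ for every hook $\gamma$ with more than $n$ boxes. Suppose that such a $\gamma$ is the principal hook of $\lambda$. By $(*)$, the product $s_\gamma s_{\bar\lambda}$ is $s_\lambda$ plus Schur functions of the same degree with larger principal hooks. By descending induction, $s_\lambda=0$. Hence $A$ is spanned by the $s_\lambda$ with $\lambda\in\mathfrak P^0$.

By \eqref{eq:transpose}, the symbols of $E_\lambda$ and $E_\lambda^\vee$ are $s_\lambda$ and $\pm s_{\lambda'}$. So the first family yields all $s_\lambda$ with $\lambda\neq\lambda'$. By Lemma \ref{lem:lag}, \eqref{eq:transpose} and \eqref{eq:hook}, the symbol of $[F_i]$ in degree $2i-1$ is $\pm s_{\gamma_i}$. By \eqref{eq:triangular}, the $f_I$ yield the remaining $s_{\lambda(I)}$.

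\emph{Step II: $\epsilon=1$.} Now give $t^a$ degree $\sum_j(|a_j-\frac12|-\frac12)$. This makes $K_0(\uLG)$ a filtered module over the filtered ring of Step I. Let $u_k$ be the symbol of $[\Lambda^kU]$, which has degree $0$. On the symbol of $\prod_{j\in J}t_j$, the element $t_j$ acts as zero for $j\notin J$, and $t'_j$ acts as zero for $j\in J$. So the orbit sums are the non-zero products $m_\alpha(t)m_\beta(t')u_k$. Moreover $s_\lambda(t)u_k=0$ if $\lambda$ has more than $k$ rows, and $s_\lambda(t')u_k=0$ if $\lambda$ has more than $n-k$ rows.

Reduce modulo the symbols of $\ell_1,\dots,\ell_n$. We get an $A$-module generated by the $u_k$. By \eqref{eq:transpose}, $s_\lambda u_k=0$ unless $(k,\lambda)\in\mathfrak P^1$. The symbols of $E_{k,\lambda}$ and $E_{k,\lambda}^\vee\otimes\Delta$ are $s_\lambda u_k$ and $\pm s_{\lambda'}u_{n-k}$. This accounts for the free orbits. If $n$ is even, multiplying \eqref{eq:triangular} by $u_{n/2}$ accounts for the fixed points.
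\end{proof}

\section{On the base change theorem}

We use the language of Appendix \ref{app:dual}. In particular $\cP(Y,M)$ is $\Perf(Y)$ with the duality $D=\mathcal{H}om(-,M)$.

\subsection{Notation}
Fix $S\to B$ and a line bundle $N$ on $S$. Put $\cA=\cP(B)$ and $\cD=\cP(S,N)$. For an $\cA$-module $\cC$ with duality, define
\[
T(\cC)=\mathrm{cofib}\big(\LL(\cD)\otimes_{\LL(\cA)}\LL(\cC)\to\LL(\cD\otimes_\cA\cC)\big).
\]
The functor $\cD\otimes_\cA-$ preserves $\cA$-linear semiorthogonal decompositions, quotients and filtered colimits. So $T$ inherits properties (L1)--(L3) of Appendix \ref{app:dual}, for $\cA$-stable subcategories.

The stacks $Y$ in this section lie over $B$ and are connected and smooth over $\ZZ$. Write $T(Y,M)=T(\cP(Y,M))$. This depends on $M$ only modulo squares, and shifting $M$ suspends it. For a $\cP(Y)$-module $\cC$, the tensor product gives a pairing
\begin{equation}\label{eq:pairing}
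\LL(\cC)\otimes T(Y,M)\to T(\cC\otimes_{\cP(Y)}\cP(Y,M)),
\end{equation}
natural in $\cC$. Call $Y$ \emph{good} if $T(Y,M)=0$ for all line bundles $M$ on $Y$. Clearly $B$ is good.

\subsection{Projective bundles, quadrics and blow-ups}
The first lemma is the projective bundle formula \cite{Wal,KSW,Roh,CHN}, in the form we need.

\begin{lemma}\label{lem:proj}
Let $E$ be a vector bundle of rank $e\ge1$ on $Y$.
\begin{enumerate}
\item If $Y$ is good, then so is $\PP(E)$.
\item If $e=2k$ and $M\in\Pic\,Y$, there is a cofiber sequence
\[
\Sigma^{-e}T(Y,M\otimes\det E^{-1})\to T(Y,M)\to T(\PP(E),M).
\]
Up to sign, the first map is multiplication on homotopy groups by $\Lambda^kE$ with its wedge pairing.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider twists $M(\delta)$ with $M\in\Pic\,Y$ and $\delta\in\{0,1\}$. Take the longest interval of at most $e$ integers that is symmetric about $\delta/2$. It has $e$ or $e-1$ elements. Let $\cC'\subset\cC=\cP(\PP(E),M(\delta))$ be generated over $\Perf(Y)$ by the $\SO(j)$ with $j$ in this interval. It is self-dual and admissible. By (L2), $T(\cC')$ is $T(Y,M)$ if $\delta=0$, and zero if $\delta=1$. The quotient $\cC/\cC'$ is zero or free of rank one over $\Perf(Y)$. Now (a) follows from (L1) and Lemma \ref{lem:rankone}.

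In (b) the interval is $[1-k,k-1]$. On $\PP(E)$, the form $\Lambda^kE$ has the Lagrangian $F=\SO(-1)\wedge\Lambda^{k-1}E$. The Koszul resolution
\[
0\to\SO(-k)\to E(1-k)\to\dots\to(\Lambda^{k-1}E)(-1)\to F\to0
\]
shows that $F$ freely generates $\cC/\cC'$. As $\Lambda^kE$ vanishes in the quotient, its Lagrangian becomes a Poincar\'e object $\bar F$ there, for a shifted duality with values in $\det E$. By the description of the connecting map in (L1), $\partial[\bar F]=\pm[\Lambda^kE]$. Tensoring with $\bar F$ identifies $\cC/\cC'$ with a shift of $\cP(Y,M\otimes\det E^{-1})$. By naturality of \eqref{eq:pairing}, the connecting map for $T$ is then multiplication by $\partial[\bar F]$.
\end{proof}

\begin{lemma}\label{lem:quadric}
If $Y^+$ is good and $V'$ is a symplectic bundle on $Y$, then $T(Q(V'),M)=0$ for all $M\in\Pic\,Y$.
\end{lemma}
\begin{proof}
Let $\cN=\langle\SO(1-h),\dots,\SO(-1)\rangle$, where brackets denote generation over $\Perf(Y^+)$. The collection \eqref{eq:kapranov} gives a chain of admissible subcategories
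\[
0\subset\langle\SO\rangle\subset\langle\mathcal S^+,\SO\rangle\subset\cC_0=\langle\mathcal S^-,\mathcal S^+,\SO\rangle\subset\langle\cN,\cC_0,D\cN\rangle\subset\cP(Q(V'),M).
\]
They are self-dual by \eqref{eq:spinor}. The fourth inclusion is a $T$-equivalence by (L2). Each of the other four has a quotient that is free of rank one over $\Perf(Y^+)$. Apply (L1) and Lemma \ref{lem:rankone}.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\pi:\widetilde Y\to Y$ be the blow-up along a smooth closed substack $Z$ of codimension $c$, with exceptional divisor $\mathcal E$. If $Z$ is good, then for every $M\in\Pic\,Y$,
\[
T\big(\widetilde Y,M\otimes\SO((c-1)\mathcal E)\big)\simeq T(Y,M).
\]
\end{lemma}
\begin{proof}
The twist on the left is $\pi^!M$. So $\pi_*$ is a duality-preserving module functor (\S\ref{sec:push}). Let $\iota:\mathcal E\to\widetilde Y$ and $p:\mathcal E\to Z$ be the natural maps, and put $\Psi_j(F)=\iota_*(p^*F\otimes\SO(j\mathcal E))$. By Orlov's decomposition \cite[\S6]{BS}, the functors $\Psi_1,\dots,\Psi_{c-1}$ are fully faithful, and $\pi_*$ is the quotient by the admissible subcategory
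\[
\cC'=\langle\Psi_{c-1}\Perf(Z),\dots,\Psi_1\Perf(Z)\rangle .
\]
Duality for $\iota$ gives $D\Psi_j(F)=\Psi_{c-j}(F^\vee\otimes M)[-1]$. If $c$ is odd, (L2) gives $T(\cC')=0$. If $c$ is even, $\Psi_{c/2}$ is a duality-preserving module functor on $\cP(Z,M[-1])$, and (L2) gives $T(\cC')\simeq T(Z,M[-1])=0$. Conclude by (L1).
\end{proof}

\subsection{Adjoining and removing a plane bundle}
\begin{lemma}\label{lem:SL2}
Let $Y$ be a flag stack.
\begin{enumerate}
\item If $Y$ is good, then so is $Y^+$.
\item Let $E$ be a vector bundle of rank $k\ge1$ on $Y$, and let $M\in\Pic\,Y$. If $T(\PP(W\otimes E),M)=0$, then $T(Y,M)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Y=BP$. Every representation of $P\times\SL_2$ is filtered by representations of its Levi quotient, whose Weyl modules are external products. With the K\"unneth formula for Hochschild complexes, this gives $\Perf(Y^+)=\Perf(Y)\otimes_\ZZ\Perf(B\SL_2)$. Also $\Pic\,Y^+=\Pic\,Y$.

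Let $\cC_i\subset\cP(Y^+,M)$ consist of the complexes with $\SL_2$-weights in $[-i,i]$. By Lemma \ref{lem:weights}, $\cC_{i-1}$ is admissible in $\cC_i$, and the space of weight $i$ identifies $\cC_i/\cC_{i-1}$ with $\Perf(Y)$. So tensoring with the form $W^{\otimes i}$ is an equivalence from a shift of $\cP(Y,M)$ to $\cC_i/\cC_{i-1}$. This functor lifts to $\cC_i$. By (L1) and (L3),
\[
T_*(Y^+,M)=T_*(Y,M)[w],\qquad w=[W]\in\LL_{-2}(B\SL_2),
\]
and $T_*(\cC_i)$ consists of the polynomials of degree at most $i$. This proves (a).

For (b), the form $\Lambda^k(W\otimes E)$ has $\SL_2$-weights in $[-k,k]$, and its space of weight $k$ is the line bundle $\det E$. Tensoring with it sends $\cC_i$ to $\cC_{i+k}$ and induces equivalences on the successive quotients. So multiplication by this form raises the degree of every non-zero polynomial by exactly $k$. By the hypothesis and Lemma \ref{lem:proj}(b), this multiplication is surjective. Hence there is no non-zero polynomial of degree $0$.
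\end{proof}

\subsection{The induction}
\begin{proposition}\label{prop:good}
Every flag stack is good.
\end{proposition}
\begin{proof}
We show by induction on $k$ that $\IG(k,V_Y)$ is good for every good flag stack $Y$. The case $k=0$ is trivial, and $k=1$ is Lemma \ref{lem:proj}(a).

Let $k=2$ and $M\in\Pic\,Y$. By Lemmas \ref{lem:SL2}(a) and \ref{lem:quadric}, $T(Q(V_Y),M)=0$. The center $\PP(W)\times\PP(V_Y)$ of Lemma \ref{lem:blowups}(b) is a tower of projective bundles over $Y^+$, so it is good. Its codimension is even, and $\SO(\mathcal E)$ equals $\det U_2$ modulo squares. Thus Lemma \ref{lem:blowup} gives $T(\PP(W\otimes U_2),M\otimes\det U_2)=0$. By Lemma \ref{lem:SL2}(b),
\[
T(\IG(2,V_Y),M\otimes\det U_2)=0 .
\]
The stack $\PP(U_2)$ is a projective bundle over $\PP(V_Y)$, so it is good. Lemma \ref{lem:proj}(b) for $U_2$ now gives $T(\IG(2,V_Y),M)=0$. These are all the twists modulo squares.

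Let $k\ge3$. By \eqref{eq:flags} and induction, $\PP(U_k)$ and $\Gr(2,U_k)$ are good. Apply Lemma \ref{lem:blowups}(a) to $E=U_k$. The center and the blow-up are projective bundles over $\PP(U_k)^+$ and $\Gr(2,U_k)^+$, so both are good. By Lemma \ref{lem:blowup}, $T(\PP(W\otimes U_k),M)=0$ for every line bundle $M$ on $\IG(k,V_Y)$. Lemma \ref{lem:SL2}(b) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
By Proposition \ref{prop:K}, $\cD\otimes_\cA\cP(BP,M)\simeq\cP(S\times_BBP,N\otimes M)$. Underlying spectra and geometric fixed points preserve relative tensor products, and together they detect equivalences. On the former our map is an equivalence by Proposition \ref{prop:K}, and on the latter by Proposition \ref{prop:good}.
\end{proof}

\section{Proof of the main theorem: The Koszul summand}

\subsection{Witt groups in the universal case}
We now write $\ell_k$ for the Witt class of $\Lambda^kV$. It lies in $\LL_0(B)$ for even $k$ and in $\LL_{-2}(B)$ for odd $k$.

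\begin{proposition}\label{prop:universal}
\begin{enumerate}
\item The ring $\LL_*(B)$ is the polynomial ring $\LL_*(\ZZ)[\ell_1,\dots,\ell_n]$.
\item Pullback induces an isomorphism $\LL_*(B)/(\ell_1,\ell_3,\dots,\ell_{2r-1})\cong\LL_*(\uLG)$.
\item If $n$ is odd, then $\LL_*(\uLG,\Delta)=0$. If $n$ is even, this module is free over $\LL_*(\uLG)$ on the class of $\Lambda^{n/2}U$ with its wedge pairing.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be split reductive with a character $\chi$. Suppose that, for each dominant weight $\nu$ with $\nu=\chi-w_0\nu$, we have a symmetric or skew-symmetric $\chi$-valued form on a representation with highest weight $\nu$ of multiplicity one. Then these forms are a basis of $\LL_*(BH,\chi)$ over $\LL_*(\ZZ)$. To see this, use the filtration of Lemma \ref{lem:weights}. In each quotient, the factors exchanged by the duality contribute nothing, by (L2). Tensoring with the given form identifies a fixed factor with a shift of $\cP(\mathrm{Spec}\,\ZZ)$. The forms lift from the quotients, so the sequences (L1) split, and (L3) applies.

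For $\Sp_{2n}$, all dominant weights are self-dual, and they are freely generated by the highest weights of $\Lambda^1V,\dots,\Lambda^nV$. This proves (a).

For $\GL_n$, the self-dual dominant weights are freely generated by the highest weights of
\[
p_i=\Lambda^iU\otimes\Lambda^iU^\vee,\qquad 1\le i\le n/2 .
\]
We give $p_i$ the form induced from $\Lambda^{2i}(U\oplus U^\vee)$. So $\LL_*(B\GL_n)$ is polynomial on the $p_i$. For $\chi=\det$ the condition reads $\nu_j+\nu_{n+1-j}=1$. It has no solution for odd $n$. For even $n$, the dominant solutions are the sums of $(1^{n/2},0^{n/2})$ and a self-dual dominant weight. So the analogue of (c) holds for $B\GL_n$.

Write $\uLG=BP$, with Levi subgroup $\GL_n$. Let $\cC_d\subset\Perf(BP)$ consist of the complexes on whose cohomology the center of $\GL_n$ has weight $d$. The $\cC_d$ generate $\Perf(BP)$. In the Hochschild complex of the unipotent radical, the part of central weight zero is $\ZZ$, and all other central weights have the same sign. So the $\cC_d$ are semiorthogonal, and each is equivalent by inflation to the corresponding subcategory of $\Perf(B\GL_n)$. The duality with values in $\Delta^\epsilon$ exchanges $d$ and $\epsilon n-d$. By (L2) and (L3), the $\LL$-theory of both groups is that of $\cC_{\epsilon n/2}$, read as zero if $\epsilon n$ is odd. Thus inflation is an $\LL$-equivalence, and so is its left inverse, restriction to $\GL_n$. This proves (c).

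Finally, the restriction of $\Lambda^kV$ is $\bigoplus_{a+b=k}\Lambda^aU\otimes\Lambda^bU^\vee$, and the summands with $a\ne b$ form hyperbolic pairs. So $\ell_{2i-1}\mapsto0$ and $\ell_{2i}\mapsto p_i$, which proves (b).
\end{proof}

\subsection{Construction of the maps}\label{sec:maps}
Let $R=\KR(B)$. For an $R$-module $\mathsf M$ put $\mathsf M^{[j]}=S^{j-j\sigma}\otimes\mathsf M$, where $\sigma$ is the sign representation. The Bott sequence is the cofiber sequence
\[
\Sigma^{-1}R^{[-1]}\xrightarrow{\ \eta\ }R^{[-2]}\xrightarrow{\ F\ }C_{2+}\otimes R .
\]
The class $\theta_i$ of the Poincar\'e object $\Lambda^{2i-1}V[1]$ is a map $R^{[-2]}\to R$. Let $R/\theta_i$ be the cofiber of $\theta_i\circ\eta$. Equivalently, it is the pushout of
\begin{equation}\label{eq:pushout}
R\xleftarrow{\ \theta_i\ }R^{[-2]}\xrightarrow{\ F\ }C_{2+}\otimes R .
\end{equation}
Define
\[
\Kos=R/\theta_1\otimes_R\dots\otimes_RR/\theta_r,\qquad
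\GW^{[m]}(S,N)/\theta=\big(\KR(S,N)\otimes_R\Kos^{[m]}\big)^{C_2}.
\]
The latter is the total cofiber of the cube described in the introduction.

A class $y\in K_0(\uLG)$ determines an $R$-linear map $C_{2+}\otimes R\to\KR(\uLG)$. Its composite with $F$ is the hyperbolic class $H(y)\in\GW_0^{[2]}(\uLG)$. By Lemma \ref{lem:lag}, $\theta_i=H(F_i[1])$ on $\uLG$. Choose, once and for all, a homotopy realizing this equality. By \eqref{eq:pushout} we get a map $R/\theta_i\to\KR(\uLG)$ extending the unit. The product of these maps is
\[
\Omega^0:\Kos_0:=\Kos\to\KR(\uLG).
\]
If $n$ is even, we multiply by the class of $\Lambda^{n/2}U[n/2]$ in $\GW^{[n]}_0(\uLG,\Delta)$ and obtain
\[
\Omega^1:\Kos_1:=\Kos^{[-n]}\to\KR(\uLG,\Delta).
\]
If $n$ is odd, we put $\Kos_1=0$. Finally, the classes $[E_p]$ define
\[
\Theta^\epsilon:\bigoplus_{p\in\mathfrak E^\epsilon}C_{2+}\otimes R\to\KR(\uLG,\Delta^\epsilon).
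\]

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
For every $(S,V,N)$ and $\epsilon\in\{0,1\}$, the maps $\Theta^\epsilon$ and $\Omega^\epsilon$ induce an equivalence of $\KR(S)$-modules
\[
\bigoplus_{p\in\mathfrak E^\epsilon}\big(C_{2+}\otimes\KR(S,N)\big)\ \oplus\ \big(\KR(S,N)\otimes_R\Kos_\epsilon\big)\xrightarrow{\ \simeq\ }\KR(X,N\otimes\Delta^\epsilon).
\]
\end{theorem}
Theorem \ref{thm:intro} follows by applying $(-)^{[m]}$ and taking fixed points.

\begin{proof}
By Theorem \ref{thm:bc}, we may assume that $S=B$ and $N=\SO$.

First take geometric fixed points. The induced summands disappear, and $\eta$ becomes invertible. So $\Kos$ becomes the iterated cofiber of $\ell_1,\ell_3,\dots,\ell_{2r-1}$ on $\LL(B)$. These elements form a regular sequence by Proposition \ref{prop:universal}(a). The homotopy of the iterated cofiber is therefore the cyclic module $\LL_*(B)/(\ell_1,\ell_3,\dots,\ell_{2r-1})$. The map $\Omega^0$ sends its generator to $1$, and for even $n$ the map $\Omega^1$ sends it to $[\Lambda^{n/2}U]$. By Proposition \ref{prop:universal}(b) and (c), we have an equivalence.

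Now take underlying spectra. The map $F$ becomes $(1,\pm1):K(B)\to K(B)^{\oplus2}$. By \eqref{eq:pushout}, $R/\theta_i$ becomes a free $K(B)$-module on two generators, which map to $1$ and $-[F_i]$. So the source becomes a free $K(B)$-module whose generators map, up to sign, to the classes of Proposition \ref{prop:basis}. The target $K(\uLG)$ is a retract of a finite free module by Proposition \ref{prop:K}, so it is free on any basis of its $\pi_0$. Hence we have an equivalence here too.
\end{proof}

\subsection{The splitting criterion}
\begin{proof}[Proof of Theorem \ref{thm:split}]
We may assume that $S$ is non-empty. The kernel of $\GW^{[2]}_0(S)\to\LL_{-2}(S)$ consists of hyperbolic classes, and $\eta$ kills these. So (a) implies $\eta\theta_i=0$ on $S$. Then $\KR(S)\otimes_RR/\theta_i\simeq\KR(S)\oplus\KR(S)^{[-1]}$. This gives the stated splitting of the Koszul spectrum, and (c) follows from Theorem \ref{thm:main}.

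If (c) holds, then $\LL_*(X)$ is a free $\LL_*(S)$-module. It is non-zero, since it admits a ring map to the $\LL$-groups of a field. Hence it is faithful, and (b) holds. Finally, (b) implies (a) by Lemma \ref{lem:lag}.

Suppose that $V\perp V'\cong V''$, where $V'$ and $V''$ have Lagrangians. For odd $j$, the form $\Lambda^jV''$ is the orthogonal sum of the forms $\Lambda^aV\otimes\Lambda^{j-a}V'$. By Lemma \ref{lem:lag}, the odd exterior powers of $V'$ and $V''$ are Witt trivial. By induction on $j$, each summand with $a<j$ has a Witt trivial factor. So $\Lambda^jV$ is Witt trivial, which gives (a).

Conversely, let $S$ be a $\ZZ[\frac12]$-scheme with an ample family. Then $\LL_{-2}(S)$ is Balmer's group $W^2(S)$, which is the classical Witt group of skew-symmetric bundles \cite{Bal}. The vanishing of $[V]$ in that group means that $V$ is stably metabolic.
\end{proof}

\subsection{Twisted forms}
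Let $(\mathsf A,\tau)$ be an Azumaya algebra of degree $2n$ with symplectic involution over a scheme $S$. Let $X$ be the form of the Lagrangian Grassmannian associated with its $\mathrm{PGSp}_{2n}$-torsor. This includes the case of alternating forms with values in a line bundle. Write $\GW(\mathsf A,\tau,N)$ for the theory of $N$-valued hermitian forms.

\begin{corollary}\label{cor:twisted}
The spectrum $\GW^{[m]}(X,N)$ is the direct sum of
\begin{itemize}
\item one copy of $K(S)$ for each $\lambda\in\mathfrak E^0$ of even size,
\item one copy of $K(\mathsf A)$ for each $\lambda\in\mathfrak E^0$ of odd size, and
\item the total cofiber of an $r$-cube with edges $\eta\theta_i$, whose vertex at $I$ is $\Sigma^{-|I|}\GW^{[m-|I|]}(S,N)$ for even $|I|$, and $\Sigma^{-|I|}\GW^{[m+2-|I|]}(\mathsf A,\tau,N)$ for odd $|I|$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $S'\to S$ be the $\mu_2$-gerbe of lifts of the torsor to $\Sp_{2n}$. It carries a symplectic bundle $V$ with $\mathcal End(V)=\mathsf A$, and $X\times_SS'=\LG(V)$. The center $\mu_2$ gives $\ZZ/2$-gradings on the perfect complexes of $B$, $\uLG$, $S'$ and $\LG(V)$, compatible with tensor products and with the dualities in question. The classes $\theta_i$ and $[F_i]$ have degree $1$, and $[E_\lambda]$ has degree $|\lambda|$. So \S\ref{sec:maps} can be carried out in graded modules, and Theorem \ref{thm:main} for $S'$ and $\epsilon=0$ is a graded equivalence. Take its part of degree $0$.

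In degree $0$, the categories of $S'$ and $\LG(V)$ are $\Perf(S)$ and $\Perf(X)$. In degree $1$, the category of $S'$ is $\Perf(\mathsf A)$, by Morita equivalence with $V$. Since $V$ is skew-symmetric, this equivalence changes the sign of the duality, which amounts to a shift by $2$.
\end{proof}

\subsection{Examples}
For $n=2$, the scheme $X$ is a bundle of three-dimensional quadrics, and
\[
\GW^{[m]}(X)\simeq K(S)\oplus\mathrm{cofib}\big(\eta[V]:\Sigma^{-1}\GW^{[m-1]}(S)\to\GW^{[m]}(S)\big).
\]
The copy of $K(S)$ is generated by $\Lambda^2U$. For $n=3$ there are two copies of $K(S)$, generated by $\Lambda^2U$ and $\Lambda^3U$. The remaining summand is the total cofiber of a square whose edges are $\eta[V]$ and $\eta[\Lambda^3V]$.

\appendix
\section{On categories with duality}\label{app:dual}

\subsection{Setup}
A \emph{category with duality} is a small idempotent complete stable $\infty$-category with a perfect duality $D$. Such categories are the homotopy fixed points of $\cC\mapsto\cC^{\mathrm{op}}$, and their colimits and tensor products are computed on underlying categories. For a stack $Y$, the category $\cP(Y)=\cP(Y,\SO)$ is a commutative algebra, and $\cP(Y,M)$ is a module over it for each invertible complex $M$. We equip $\cC$ with the symmetric Poincar\'e structure $x\mapsto\hom(x,Dx)^{hC_2}$. This construction is right adjoint to the symmetric monoidal functor that forgets a Poincar\'e structure to its duality, so it is lax symmetric monoidal. See \cite[\S\S5, 7.2]{I} and \cite{CHN}.

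By \cite[\S4.5]{II}, $\KR(\cC)$ is a genuine $C_2$-spectrum with underlying spectrum $K(\cC)$, fixed points $\GW(\cC)$ and geometric fixed points $\LL(\cC)$. Its transfer is the hyperbolic map. Shifting the duality by $j$ tensors it with $S^{j-j\sigma}$. The functor $\KR$ is lax symmetric monoidal. Indeed, the multiplicative universal property of $\LL$ \cite{IV} makes the gluing map $\LL\to K^{tC_2}$ multiplicative; see also \cite{HSV}.

\subsection{Additivity}
In a semiorthogonal decomposition there are no maps from right to left. We use three properties of $\LL$.
\begin{itemize}
\item[(L1)] If $\cC'\subset\cC$ is self-dual and admissible, then $\LL(\cC')\to\LL(\cC)\to\LL(\cC/\cC')$ is a cofiber sequence. If a Poincar\'e object $x$ of $\cC'$ has a Lagrangian in $\cC$, this Lagrangian defines a shifted Poincar\'e object of $\cC/\cC'$, with boundary $\pm[x]$.
\item[(L2)] If $\cC=\langle\cN,\cC_0,D\cN\rangle$, with $\cC_0$ self-dual and possibly zero, then $\LL(\cC_0)\simeq\LL(\cC)$.
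\item[(L3)] The functor $\LL$ commutes with increasing unions of self-dual thick subcategories.
\end{itemize}
Property (L1) is additivity for split Poincar\'e--Verdier sequences \cite{II}. The structure induced on the quotient is again the symmetric one: it is obtained by composing with the left adjoint $l$ of the projection, and $\hom(lx,Dlx)=\hom(x,Dx)$. Property (L2) is the isotropic decomposition theorem \cite[\S3.2]{II} for the isotropic subcategory $D\cN$, together with the vanishing of $\LL$ on hyperbolic categories. Property (L3) holds because every Poincar\'e object, and every Lagrangian, lies in one of the subcategories.

\begin{lemma}\label{lem:rankone}
Let $Y$ be a connected smooth stack over $\ZZ$. Let $\cC$ be a $\cP(Y)$-module whose underlying $\Perf(Y)$-module is free of rank one. Then $\cC\simeq\cP(Y,M[j])$ for a line bundle $M$ and an integer $j$.
\end{lemma}
\begin{proof}
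Choose a generator. A duality compatible with the module structure is then given by an invertible complex with a $C_2$-action. This complex is a shifted line bundle, and its space of automorphisms is the discrete group $\Gamma(Y,\SO)^\times$. As $\Gamma(Y,\SO)$ is a domain, the action is a sign. Shifting the generator by one changes this sign.
\end{proof}

\subsection{Pushforward}\label{sec:push}
Let $f:Y'\to Y$ be a representable projective morphism of smooth stacks. The lax monoidal structure of $f_*$ and the trace $f_*f^!M\to M$ carry $f^!M$-valued forms to $M$-valued forms. By Grothendieck duality, which can be checked smooth-locally on $Y$, this makes $f_*:\cP(Y',f^!M)\to\cP(Y,M)$ duality-preserving. It is $\cP(Y)$-linear by the projection formula. This is the usual pushforward; compare \cite{CHN}.

\section{On the filtration by highest weights}

Let $H$ be a split reductive group over $\ZZ$, and let $\chi$ be a character of $H$. The category $\Perf(BH)$ is the bounded derived category of finitely generated representations. Fix a Euclidean norm on the weights that is invariant under the Weyl group. Let $\cC_c\subset\cP(BH,\chi)$ consist of the complexes whose cohomology has only weights $\nu$ with $\|\nu-\chi/2\|\le c$. Define $\cC_{<c}$ by the strict inequality. These subcategories are self-dual.

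\begin{lemma}\label{lem:weights}
The subcategory $\cC_{<c}$ is admissible in $\cC_c$. The weight spaces at the dominant $\nu$ with $\|\nu-\chi/2\|=c$ identify $\cC_c/\cC_{<c}$ with a finite product of copies of $\Perf(\ZZ)$. The duality permutes the factors by $\nu\mapsto\chi-w_0\nu$.
\end{lemma}
\begin{proof}
This is standard highest weight theory over $\ZZ$ \cite[II.B]{Jan}. Let $M(\nu)$ be the Weyl module and $M'(\nu)$ the induced module. Then $\mathrm{RHom}_H(M(\nu),M'(\nu'))$ is $\ZZ$ for $\nu=\nu'$, and zero otherwise.

On dominant weights, $\|\nu-\chi/2\|$ is strictly increasing for the dominance order. So if $F$ is a representation in $\cC_c$, each dominant $\nu$ with $\|\nu-\chi/2\|=c$ gives a map $M(\nu)\otimes F_\nu\to F$. The sum of these maps has kernel and cokernel in $\cC_{<c}$. By induction, $\cC_c$ is generated by the Weyl modules it contains, and dually by the induced modules it contains.

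It follows that the new modules $M(\nu)$ have no maps to $\cC_{<c}$. The cone of $M(\nu)\to M'(\nu)$ lies in $\cC_{<c}$, so they are also exceptional and mutually orthogonal. Together with $\cC_{<c}$ they generate $\cC_c$. This gives one adjoint of the inclusion, and the duality gives the other. The description of the quotient follows, and the last assertion is read off from the weights.
\end{proof}

\end{document}
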